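\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Definition-nonum}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\Prob{\mathbf{Prob}}
\newcommand\symm{\mathfrak{S}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\des}{des}

\begin{document}

\title[Edge densities, increasing subsequences, outside corners]
{Poset edge densities, increasing subsequences, and outside corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
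Reiner, Tenner, and Yong compared the expected down-degrees of lower intervals in Young's lattice and in the weak order, under the uniform and the maximal chain distributions. We give a short, self-contained proof of their main theorem. For any permutation $w$, a telescoping sum expresses either expectation on $[e,w]$ as an average over the maximal increasing subsequences of $w$. When $w$ is vexillary, these subsequences correspond to the outside corners of its shape. No Grothendieck polynomials, insertion algorithms, or hook-length formulas are needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{down-degree} of an element of a finite poset $P$ is the number of elements that it covers. Write $X_P$ for the down-degree of a uniformly random element, so that $\EE(X_P)$ is the \emph{edge density} of the Hasse diagram. Write $Y_P$ for the down-degree of an element drawn from the \emph{chain distribution}, which weights each element by the number of maximal chains containing it.

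\begin{Definition-nonum}[\cite{RTY}]
The poset $P$ is \emph{CDE} (it has \emph{coincidental down-degree expectations}) if $\EE(X_P)=\EE(Y_P)$.
\end{Definition-nonum}

The posets considered here are the intervals $[\varnothing,\lambda]$ of Young's lattice, the intervals $[e,w]$ of the right weak order on $\symm_n$, and their duals, which we mark with a star. The \emph{code} of $w=w_1\cdots w_n$ records, for each position, the number of smaller letters further right. Sorting the code gives a partition, the \emph{shape} of $w$. The permutation $w$ is
\begin{itemize}
\item \emph{vexillary} if it avoids the pattern $2143$,
\item \emph{dominant} if it avoids the pattern $132$, and
\item \emph{Grassmannian} (or \emph{inverse Grassmannian}) if $w$ (or $w^{-1}$) has at most one descent.
\end{itemize}
The last three classes lie inside the first. The \emph{rectangular staircase} $\delta_d(b^a)$ is the partition in which each of $(d-1)b,\ldots,2b,b$ occurs $a$ times. Our aim is a simple proof of the following result.

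\begin{Theorem}\label{main}
Let $w$ be a vexillary permutation of shape $\lambda$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item One has $\EE(Y_{[\varnothing,\lambda]})=\EE(Y_{[e,w]})$.
\item If $w$ is Grassmannian or inverse Grassmannian, then $\EE(X_{[\varnothing,\lambda]})=\EE(X_{[e,w]})$.
\item If $\lambda=\delta_d(b^a)$, then each of $[\varnothing,\lambda]$, $[e,w]$, $[\varnothing,\lambda]^*$, and $[e,w]^*$ is CDE, with
$$\EE(X)=\EE(Y)=\frac{(d-1)ab}{a+b}.$$
\end{enumerate}
\end{Theorem}

This is \cite[Theorem~1.1]{RTY}, except that part (c) is proved there only for dominant, Grassmannian, and inverse Grassmannian $w$. The extension to all vexillary $w$ is \cite[Conjecture~1.2]{RTY}, which was settled by Hopkins \cite{Hopkins}.

The original proof of (a) passes through $0$-Hecke words and set-valued tableaux. It rests on an equality of stable Grothendieck polynomials, deduced from a formula of Knutson, Miller, and Yong \cite{KMY}. The original proof of (c) also uses row insertion, the hook-length formulas for shapes and for forests, and the Chu--Vandermonde sum. For Young's lattice, (c) follows as well from the work of Chan, Haddadan, Hopkins, and Moci \cite{CHHM} on toggle-symmetric distributions and ``rook'' statistics, which extends the rectangular case in \cite{CLPT}. The closest work to ours is that of Hopkins \cite{Hopkins}, who carried toggles and rooks over to the weak order and proved a generalization of (c) to balanced skew shapes. That theorem does not give (a), where the shape is arbitrary.

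We derive both (a) and (c) from one formula, valid for every permutation. Call an inclusion-maximal increasing subsequence of $w$ a \emph{spine}. A letter outside a spine $C$ either stands to the left of a smaller letter of $C$ or stands to the right of a larger one. It cannot do both, because $C$ increases. Let $A(C)$ and $B(C)$ be the sets of letters of these two kinds. In the plot of $w$, they are the points \emph{above} and \emph{below} $C$.

\begin{Theorem}\label{average}
Let $w$ be any permutation, and let $E$ be either $\EE(X_{[e,w]})$ or $\EE(Y_{[e,w]})$. There is a probability distribution $(p_C)$ on the spines of $w$ such that
$$E=\sum_C p_C\cdot \#A(C)=\sum_C p_C\cdot \#B(C).$$
\end{Theorem}

If $w$ is vexillary of shape $\lambda$, then the cells $(\#A(C)+1,\#B(C)+1)$ turn out to be exactly the outside corners of $\lambda$. Part (c) holds because the outside corners of a rectangular staircase are collinear. Part (a) holds because, for the chain distribution, $p_C$ depends only on $\lambda$ and the corner.

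\begin{Example}
The permutation $w=25314$ is vexillary of shape $(3,1,1)$ and has three spines.
$$
\begin{array}{c|c|c|c|c|c}
C & A(C) & B(C) & \text{corner} & p_C\text{ (uniform)} & p_C\text{ (chain)}\\ \hline
25 & \varnothing & \{1,3,4\} & (1,4) & 3/11 & 10/36\\
234 & \{5\} & \{1\} & (2,2) & 5/11 & 16/36\\
14 & \{2,3,5\} & \varnothing & (4,1) & 3/11 & 10/36
\end{array}
$$
Both sums in Theorem~\ref{average} give $\EE(X)=14/11$ and $\EE(Y)=23/18$, in agreement with \cite[\S5]{RTY}.
\end{Example}

Section~\ref{sec:weak} proves Theorem~\ref{average}, Section~\ref{sec:vex} describes the spines of a vexillary permutation, and Section~\ref{sec:proof} deduces Theorem~\ref{main}. We assume only the textbook description of the weak order recalled below. Some of the lemmas are known in other forms. We credit them where they occur, and prove them all.

\section{Weak order and spines}\label{sec:weak}

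\subsection{Conventions}

Permutations are written as words, and a \emph{factor} is a pair of adjacent letters. Let $\Inv(u)$ be the set of pairs $(j,i)$ such that $j>i$ and the letter $j$ is left of the letter $i$ in $u$. This is a transitive relation, of size $\ell(u)$. In the weak order, $u\le v$ if and only if $\Inv(u)\subseteq\Inv(v)$, and a covering relation turns a factor $ij$ with $i<j$ into $ji$ \cite[\S3.1]{BB}. So the down-degree of $u$ in $[e,w]$ is its number of descents, $\des(u)$.

Let $N(u,v)$ be the number of saturated chains from $u$ up to $v$, and put $r(w):=N(e,w)$. The chain distribution on $[e,w]$ is then
$$\Prob(u)=\frac{N(e,u)\,N(u,w)}{(\ell(w)+1)\,r(w)}.$$
The number $N(u,v)$ counts factorizations of $u^{-1}v$ into $\ell(v)-\ell(u)$ adjacent transpositions. Hence, if $\tau=\tau_{ij}$ interchanges two letters $i$ and $j$, then
\begin{equation}\label{translate}
N(\tau u,\tau v)=N(u,v)\qquad\text{whenever }\ \ell(\tau u)=\ell(u)+1\ \text{ and }\ \ell(\tau v)=\ell(v)+1 .
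\end{equation}

Adjoining a new smallest letter at the front of $w$, or a new largest letter at the back, does not affect the poset $[e,w]$, the shape, or vexillarity. It merely adds that letter to every spine. \emph{In this section and the next, we therefore assume that $w_1=1$ and $w_n=n$, with $n\geq2$.} Every $u\le w$ then has the same property.

\begin{Definition}
Write $i\prec j$ if $i<j$ and $i$ is left of $j$ in $w$. A \emph{link} is a covering pair $(i,j)$ of the partial order $\prec$.
\end{Definition}

Two letters are incomparable under $\prec$ exactly when they form an inversion of $w$. The elements of $[e,w]$ are the linear extensions of $\prec$, and the spines are the paths of links from $1$ to $n$.

\subsection{Two lemmas on factors}

For a factor $ij$ of $u$, consider the letters whose values lie strictly between $i$ and $j$. Let $S_u(ij)$ be the set of those standing left of the factor, and $S'_u(ij)$ the set of those standing right of it. Let $\varepsilon(ij)$ be $+1$ if $i<j$ and $-1$ if $i>j$.

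\begin{Lemma}\label{telescope}
If $u_1=1$ and $u_n=n$, then, summing over the factors $ij$ of $u$,
$$\des(u)=\sum_{ij}\varepsilon(ij)\cdot\#S_u(ij)=\sum_{ij}\varepsilon(ij)\cdot\#S'_u(ij).$$
\end{Lemma}

\begin{proof}
Fix a letter $k=u_t$ with $t<n$. Its contribution to the first sum is the number of times the sequence $u_{t+1},\ldots,u_n$ jumps up over the value $k$, minus the number of times it jumps down over $k$. The sequence ends above $k$, so the contribution is $1$ if $u_{t+1}<k$, and $0$ otherwise. Likewise, for $t>1$, the sequence $u_1,\ldots,u_{t-1}$ starts below $k$. So $k$ contributes $1$ to the second sum if $u_{t-1}>k$, and $0$ otherwise.
\end{proof}

The next lemma is the toggle-symmetry of the two distributions, which is due to Hopkins \cite{Hopkins}, following \cite{CHHM}. For the rest of this section, $u$ is a random element of $[e,w]$ under either distribution.

\begin{Lemma}\label{symmetry}
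For $(j,i)\in\Inv(w)$ and any set $S$, the following two events are equally likely:
\begin{itemize}
\item $ij$ is a factor of $u$, and $S_u(ij)=S$;
\item $ji$ is a factor of $u$, and $S_u(ji)=S$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\tau=\tau_{ij}$, and let $U$ be the set of elements of $[e,w]$ having the factor $ij$. Applying $\tau$ maps the first event bijectively onto the second, which settles the uniform case.

For $u,v\in U$, any saturated chain from $u$ to $w$, or from $e$ to $\tau v$, interchanges $i$ and $j$ at exactly one step. Classifying chains by this step gives
\begin{align*}
N(e,u)\,N(u,w)&=\sum_{v\in U}N(e,u)\,N(u,v)\,N(\tau v,w),\\
N(e,\tau v)\,N(\tau v,w)&=\sum_{u\in U}N(e,u)\,N(\tau u,\tau v)\,N(\tau v,w).
\end{align*}
By \eqref{translate} the two summands are equal, and they vanish unless $u\le v$. If $u\le v$, then $S_u(ij)=S_v(ij)$. Indeed, a letter $k$ with $i<k<j$ forms an inversion with $i$ if it is left of the factor, and with $j$ if it is right of the factor, and inversions persist from $u$ to $v$. Now sum the first line over $u$ with $S_u(ij)=S$, and the second line over $v$ with $S_v(ij)=S$.
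\end{proof}

\subsection{A flow along the links}

Let $\varphi(i,j)$ be the probability that $ij$ is a factor of $u$.

\begin{Lemma}\label{flow}
There is a probability distribution $(p_C)$ on spines such that, for each link $(i,j)$, the total probability of the spines using that link is $\varphi(i,j)$.
\end{Lemma}

\begin{proof}
A factor of $u$ is either a link or a pair of incomparable letters. For incomparable letters, $\varphi(i,j)=\varphi(j,i)$ by Lemma~\ref{symmetry}. Each letter $k\ne 1,n$ has one predecessor and one successor in $u$, so $\sum_i\varphi(i,k)=1=\sum_j\varphi(k,j)$. After canceling the incomparable pairs, this says that the flow $\varphi$ along links into $k$ equals the flow along links out of $k$. The flow along links out of the letter $1$ totals $1$.

Now build a random spine by starting at $1$ and repeatedly following an outgoing link, chosen with probability proportional to $\varphi$. By induction along $\prec$, each letter is visited with probability equal to the flow through it, and each link $(i,j)$ is used with probability $\varphi(i,j)$.
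\end{proof}

\begin{proof}[Proof of Theorem~\ref{average}]
Take expectations in Lemma~\ref{telescope}. For $(j,i)\in\Inv(w)$, the contributions of the factors $ij$ and $ji$ cancel by Lemma~\ref{symmetry}. This applies to both sums, since $S_u$ determines $S'_u$. Only links remain.

Suppose that a link $(i,j)$ is a factor of $u$, and let $i<k<j$. Since $(i,j)$ is a covering pair, there are two possibilities.
\begin{itemize}
\item The letter $k$ is left of $i$ in $w$. Then $k\prec j$, so $k\in S_u(ij)$.
\item The letter $k$ is right of $j$ in $w$. Then $i\prec k$, so $k\in S'_u(ij)$.
\end{itemize}
Thus $S_u(ij)=S_{ij}$ and $S'_u(ij)=S'_{ij}$ do not depend on $u$, and
$$\EE(\des)=\sum_{\text{links }(i,j)}\varphi(i,j)\cdot\#S_{ij}=\sum_{\text{links }(i,j)}\varphi(i,j)\cdot\#S'_{ij}.$$
Each letter outside a spine $C$ lies in value between the ends of exactly one link of $C$. Therefore the sets $S_{ij}$ along $C$ partition $A(C)$, and the sets $S'_{ij}$ along $C$ partition $B(C)$. Lemma~\ref{flow} now gives the result.
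\end{proof}

For the chain distribution, the flow along a link has a simple meaning.

\begin{Lemma}\label{flowvalue}
If $(i,j)$ is a link, then the chain distribution has
$$\varphi(i,j)=\frac{r(\tau_{ij}w)}{(\ell(w)+1)\,r(w)}.$$
\end{Lemma}

\begin{proof}
Let $\tau=\tau_{ij}$. No letter of $w$ lies between $i$ and $j$ in both position and value, so $\ell(\tau w)=\ell(w)+1$. Each maximal chain of $[e,\tau w]$ has exactly one step $u\lessdot\tau u$ that turns a factor $ij$ into $ji$. Summing over all permutations $u$ with factor $ij$, and using \eqref{translate}, we get
$$r(\tau w)=\sum_u N(e,u)\,N(\tau u,\tau w)=\sum_u N(e,u)\,N(u,w).\qedhere$$
\end{proof}

\begin{Remark}
For the uniform distribution, the conservation of flow is closely related to a recurrence of Edelman, Hibi, and Stanley \cite{EHS} for linear extensions. For the chain distribution, Lemma~\ref{flowvalue} identifies it with the reduced word form of the transition identity of Lascoux and Sch\"utzenberger \cite{LS}, which Little \cite{Little} proved bijectively.
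\end{Remark}

\section{Vexillary permutations}\label{sec:vex}

View $\Inv(w)$ as a diagram, with rows and columns
$$\Row(k):=\{i:(k,i)\in\Inv(w)\},\qquad \Col(k):=\{j:(j,k)\in\Inv(w)\}.$$
The sizes of the rows are the entries of the code. The following description of vexillarity is classical (see \cite[Chapter~I]{Macdonald}).

\begin{Lemma}\label{nested}
The permutation $w$ is vexillary if and only if its rows are nested (that is, totally ordered by inclusion), or equivalently, its columns are nested.
\end{Lemma}

\begin{proof}
Either nesting condition fails exactly when there are letters with $i\in\Row(j)\setminus\Row(j')$ and $i'\in\Row(j')\setminus\Row(j)$. A $2143$ pattern $j\,i\,j'\,i'$ supplies such letters. Conversely, given such letters, we may assume that $j$ is left of $j'$. Then $i'$ is right of $j$, which forces $i'>j$. So $i<j<i'<j'$, which forces $i$ to be left of $j'$. Thus $j\,i\,j'\,i'$ is a $2143$ pattern.
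\end{proof}

Throughout this section, $w$ is vexillary of shape $\lambda$.

\subsection{Spines and outside corners}

An \emph{outside corner} of $\lambda$ is a cell $x$ whose addition gives a partition, written $\lambda+x$. Thus $(\alpha+1,\beta+1)$ is an outside corner when exactly $\alpha$ parts of $\lambda$ exceed $\beta$ and some part, possibly zero, equals $\beta$.

\begin{Proposition}\label{corners}
The map $C\mapsto x(C):=(\#A(C)+1,\#B(C)+1)$ is a bijection from the spines of $w$ to the outside corners of $\lambda$. Moreover,
\begin{equation}\label{sandwich}
\Row(k)\supsetneq B(C)\ \text{ for }k\in A(C),\qquad \Row(k)\subseteq B(C)\ \text{ for }k\notin A(C).
\end{equation}
\end{Proposition}

\begin{proof}
Write $A=A(C)$ and $B=B(C)$. By definition, $B$ is the union of the rows $\Row(c)$ for $c\in C$. By nesting, it is one of these rows. If $k\in B$, say $k\in\Row(c)$ with $c\in C$, then $\Row(k)\subseteq\Row(c)\subseteq B$ by transitivity. If $k\in A$, then $\Row(k)$ contains a letter of $C$ while $B$ does not, so nesting gives $\Row(k)\supsetneq B$. This proves \eqref{sandwich}, and shows that $x(C)$ is an outside corner. The corner determines $C$, because $B$ is the only row of its size and $A$ indexes the longer rows.

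Conversely, let $(\alpha+1,\beta+1)$ be an outside corner. Let $B=\Row(c)$ be a row of size $\beta$, let $A$ index the $\alpha$ longer rows, and let $C$ be the complement of $A\cup B$. Rows not indexed by $A$ lie inside $B$, so $C$ is increasing. It contains $c$, which forms an inversion with every letter of $B$. If $A\neq\varnothing$, take $k\in A$ with the shortest row. Letters in $\Row(k)$ have strictly shorter rows, so none is in $A$. As $\Row(k)\not\subseteq B$, it contains a letter of $C$, and by nesting this letter lies in every row indexed by $A$. Hence $C$ is a spine, with $A(C)=A$ and $B(C)=B$.
\end{proof}

\subsection{Adding a corner}

\begin{Definition}
A link $(i,j)$ is a \emph{bridge} if both $\{k:k\preceq i\}$ and $\{k:k\succeq j\}$ are increasing subsequences.
\end{Definition}

A bridge lies on exactly one spine $C$, namely the union of these two sets. Hence $p_C=\varphi(i,j)$.

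\begin{Proposition}\label{bridge}
Every spine $C$ of $w$ has a bridge. For any bridge $(i,j)$ of $C$, the permutation $\tau_{ij}w$ is vexillary of shape $\lambda+x(C)$, and the chain distribution has
\begin{equation}\label{weight}
p_C=\frac{r(\tau_{ij}w)}{(\ell(w)+1)\,r(w)}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $(i,j)$ be the last link of $C$ for which $\{k:k\preceq i\}$ is increasing; the first link has this property. Either $j=n$, or $\{k:k\preceq j\}$ contains an inversion. In the latter case, an inversion in $\{k:k\succeq j\}$ would complete a $2143$ pattern. So $(i,j)$ is a bridge.

Now let $(i,j)$ be any bridge of $C$. Equation~\eqref{weight} is Lemma~\ref{flowvalue}. Next,
$$A(C)=\Col(i)\cup\Col(j),\qquad B(C)=\Row(i)\cup\Row(j).$$
To see the first equality, let $k\in\Col(c)$ with $c\in C$. Since $k\notin C$, we have $k\not\prec i$ and $k\not\succ j$. If $c\preceq i$, then $k$ is left of $i$, and so $k>i$. If $c\succeq j$, then $k>j$, and so $k$ is left of $j$. The second equality is symmetric.

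No letter lies between $i$ and $j$ in both position and value. Therefore the rows and columns of $\tau_{ij}w$, marked with primes, satisfy
\begin{align*}
\Row'(j)&=\Row(i)\cup\Row(j)\cup\{i\}, & \Row'(i)&=\Row(i)\cap\Row(j),\\
\Col'(i)&=\Col(i)\cup\Col(j)\cup\{j\}, & \Col'(j)&=\Col(i)\cap\Col(j),
\end{align*}
and inversions not involving $i$ or $j$ are unchanged. The union and intersection of two nested sets are those two sets, in some order. So $\Inv(\tau_{ij}w)$ arises from $\Inv(w)$ in two steps:
\begin{itemize}
\item interchange rows $i$ and $j$ if necessary, and columns $i$ and $j$ if necessary, so that row $j$ is $B(C)$ and column $i$ is $A(C)$;
\item add the cell $(j,i)$.
\end{itemize}
The first step preserves the nesting and the shape. After it, by \eqref{sandwich}, the rows indexed by $A(C)$ contain $B(C)\cup\{i\}$, and all other rows lie in $B(C)$. The second step enlarges one row from $B(C)$ to $B(C)\cup\{i\}$. Hence it preserves the nesting and adds $x(C)$ to the shape.
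\end{proof}

\subsection{Counting maximal chains}

The last ingredient is a well-known theorem of Stanley \cite{Stanley} on reduced words. We include a proof, since Proposition~\ref{bridge} makes it short. The argument is a variant of the transition method of \cite{LS}.

\begin{Proposition}\label{stanley}
For vexillary $w$, the number $r(w)$ depends only on the shape of $w$.
\end{Proposition}

\begin{proof}
By adjoining letters, it suffices to compare permutations of one size $n$ that fix $1$ and $n$. Suppose first that every $132$ pattern in $w$ uses the letter $1$. Then $\Row(w_t)\supseteq\Row(w_{t+1})$ for $2\le t<n$, so the code of $w$ is $(0,\lambda_1,\lambda_2,\ldots)$. This determines $w$. It is therefore enough to replace any other $w$ by a lexicographically larger vexillary permutation that fixes $1$ and $n$ and has the same shape and the same value of $r$.

Choose a subsequence $g\,j\,i$ of $w$ with $1<g<i<j$, taking $j$ as far right as possible, and then $i$ as large as possible. Then $i=\max\Row(j)$, and the letters greater than $g$ that are right of $j$ increase. In particular, the letters right of $j$ that are at least $i$ consist of $i$, followed by an increasing sequence of letters greater than $j$.

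Let $v=\tau_{ij}w$. Position by position, $v$ has the same rows as $w$, except that $\Row(j)$ loses the letter $i$. In $w$, any other row containing $i$ belongs to a letter left of $j$ and greater than $i$, so it contains $\Row(j)$. Any row missing $i$ lies in $\Row(j)\setminus\{i\}$, by nesting. Thus the rows of $v$ are nested, and $v$ is vexillary.

Now use the order $\prec$ of $v$. The letters $\succeq i$ form an increasing sequence beginning with $i,j$. The letters $\prec i$ also increase, since an inversion among them, followed by $j$ and $i$, would be a $2143$ pattern in $w$. Let $h$ be the largest letter $\prec i$, so that $h\ge g>1$. Then $(h,i)$ and $(i,j)$ are bridges of the same spine of $v$. By Proposition~\ref{bridge}, the permutations $w=\tau_{ij}v$ and $\tau_{hi}v$ are vexillary, with the same shape and the same value of $r$. The permutation $\tau_{hi}v$ fixes $1$ and $n$, and it first differs from $w$ by having $i$ in place of $h$. So it is lexicographically larger.
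\end{proof}

\section{Young's lattice and the proof of Theorem~\ref{main}}\label{sec:proof}

We no longer require $w$ to fix $1$ and $n$. Two standard isomorphisms, both also used in \cite{RTY}, relate the four posets in the theorem.

\begin{Lemma}\label{isos}
\leavevmode
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every $w$, one has $[e,w]^*\cong[e,w^{-1}]$. If $w$ is vexillary of shape $\lambda$, then $w^{-1}$ is vexillary of the conjugate shape $\lambda^t$.
\item Every partition $\lambda$ is the shape of an inverse Grassmannian permutation. Any such permutation $w$ is vexillary and has $[e,w]\cong[\varnothing,\lambda]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), left multiplication by $w^{-1}$ takes the shortest paths from $e$ to $w$ in the Cayley graph to the shortest paths from $w^{-1}$ to $e$. This gives the isomorphism. Up to relabeling, $\Inv(w^{-1})$ is the transpose of $\Inv(w)$, and a diagram with nested rows becomes a Ferrers diagram after sorting its rows and columns. Now apply Lemma~\ref{nested}.

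For (b), the inverse Grassmannian permutations are the shuffles of $1,\ldots,m$ with $m+1,\ldots,n$, for some $m$. Anything below such a shuffle is another one. In a shuffle, the rows of $m+1,\ldots,n$ are final segments of $\{1,\ldots,m\}$ of weakly decreasing sizes, and the other rows are empty. So the rows are nested, and taking shapes is a bijection from shuffles to partitions inside an $(n-m)\times m$ rectangle. Under this bijection, containment of inversion sets becomes containment of shapes.
\end{proof}

By Proposition~\ref{stanley} and Lemma~\ref{isos}(b), a vexillary permutation $w$ of shape $\lambda$ has $r(w)=f^\lambda$, the number of maximal chains in $[\varnothing,\lambda]$.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Proposition~\ref{bridge}, the chain distribution has $p_C=f^{\lambda+x(C)}/\big((|\lambda|+1)f^\lambda\big)$. Theorem~\ref{average} and Proposition~\ref{corners} then give
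\begin{equation}\label{EY}
\EE(Y_{[e,w]})=\sum_{x=(\alpha+1,\beta+1)}\alpha\cdot\frac{f^{\lambda+x}}{(|\lambda|+1)f^\lambda},
\end{equation}
summed over the outside corners of $\lambda$. The right side depends only on $\lambda$. Taking $w$ to be inverse Grassmannian shows, by Lemma~\ref{isos}(b), that it equals $\EE(Y_{[\varnothing,\lambda]})$.

(b) If $w$ is inverse Grassmannian, then $[e,w]\cong[\varnothing,\lambda]$. If $w$ is Grassmannian, then
$$[e,w]^*\cong[e,w^{-1}]\cong[\varnothing,\lambda^t]\cong[\varnothing,\lambda],$$
and a poset has the same edge density as its dual.

(c) The outside corners of $\delta_d(b^a)$ are the cells $(ka+1,(d-1-k)b+1)$ for $0\le k\le d-1$. By Proposition~\ref{corners}, every spine $C$ of $w$ therefore satisfies
$$b\cdot\#A(C)+a\cdot\#B(C)=(d-1)ab.$$
Averaging this with Theorem~\ref{average} gives $(a+b)E=(d-1)ab$, both for $E=\EE(X_{[e,w]})$ and for $E=\EE(Y_{[e,w]})$. The same conclusion holds for $[e,w]^*\cong[e,w^{-1}]$, because $w^{-1}$ is vexillary of shape $\delta_d(a^b)$ and the formula is symmetric in $a$ and $b$. Taking $w$ to be inverse Grassmannian gives the result for $[\varnothing,\lambda]$ and $[\varnothing,\lambda]^*$.
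\end{proof}

\begin{Remark}
For Young's lattice, the sum in \eqref{EY} was obtained in \cite[\S3]{RTY} by uncrowding barely set-valued tableaux. Its weights are the Plancherel transition probabilities studied by Kerov \cite{Kerov}.
\end{Remark}

\begin{Remark}
The proof of (c) uses only the collinearity of the outside corners, so it applies to all of the balanced straight shapes of \cite{CHHM,Hopkins}. Theorem~\ref{average} also applies beyond vexillary permutations. For instance, if all spines of $w\in\symm_n$ have $k$ letters, then $\#A(C)+\#B(C)=n-k$ for every $C$, and so $[e,w]$ is CDE with edge density $(n-k)/2$.
\end{Remark}

\end{document}
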